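\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,top=30mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\ee}{\mathrm{e}}

\title{Non-existence of spanning $\F$-free subgraphs\\ with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foucaud, Krivelevich and Perarnau conjectured that every $d$-regular graph has a spanning $\F$-free subgraph with minimum degree $\Omega(\ex(d,\F)/d)$. Perarnau and Reed proved this for closed families $\F$. We show that the conjecture fails by a polynomial factor, already when $\F$ consists of one connected bipartite graph. The same graph disproves conjectures of Spiro and Verstra\"ete and of McKinley and Spiro. We also extend the theorem of Perarnau and Reed from regular to irregular graphs.
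\end{abstract}

\section{Introduction}

Let $\F$ be a family of graphs. A graph is \emph{$\F$-free} if none of its subgraphs is isomorphic to a member of $\F$. We write $\ex(G,\F)$ for the largest number of edges in an $\F$-free subgraph of $G$, and $\ex(n,\F)=\ex(K_n,\F)$. An $\F$-free spanning subgraph of $K_{d+1}$ has minimum degree at most $2\ex(d+1,\F)/(d+1)$. Foucaud, Krivelevich and Perarnau~\cite{fkp} conjectured that, up to a constant factor, no $d$-regular graph does worse than the clique. We give their conjecture in the form stated in~\cite{pr}.

\begin{conjecture}[\cite{fkp}]\label{conj:fkp}
Given a family $\F$, there is $c_\F>0$ such that each $d$-regular graph has a spanning $\F$-free subgraph with minimum degree at least $c_\F\ex(d,\F)/d$.
\end{conjecture}

A maximum cut proves the conjecture if $\F$ has no bipartite member. If $\F$ contains a forest, the proposed bound is $O(1)$ and the question degenerates. The substance of the problem thus lies in bipartite graphs with cycles. For the family of all short cycles, the conjecture was proved in~\cite{fkp} up to a logarithmic factor.

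The most general positive result that we know of is due to Perarnau and Reed~\cite{pr}. A homomorphism is \emph{locally injective} if it is injective on each neighborhood. A family $\F$ is \emph{closed} if no member of $\F$ has a locally injective homomorphism to an $\F$-free graph. Perarnau and Reed proved the conjecture for closed families. This covers the family of short cycles and complete bipartite graphs, and it yields the conjecture for bipartite graphs of diameter at most three (see~\cite{sv}).

Our main result is that the conjecture is false.

\begin{theorem}\label{thm:main}
There is a connected bipartite graph $F$ of maximum degree $4$ such that
\begin{itemize}
\item[(a)] $\ex(n,F)=(1/2+o(1))\,n^{3/2}$, and
\item[(b)] for every large $d$ there is a $d$-regular bipartite graph in which every spanning $F$-free subgraph has average degree $O(d^{24/49}\log d)$.
\end{itemize}
\end{theorem}

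For this graph Conjecture~\ref{conj:fkp} predicts minimum degree $\Omega(d^{1/2})$, and $24/49<1/2$. Our argument also gives the asymptotic size of the largest $F$-free subgraph of the binomial random graph $G_{n,p}$ when $p$ is not too small.

\begin{theorem}\label{thm:random}
Let $F$ be the graph of Theorem~\ref{thm:main} and let $p\geq n^{-1/50}\log^3 n$. With probability $1-o(1)$,
$$\ex(G_{n,p},F)=(1/2+o(1))\,p\,n^{3/2}\;.$$
\end{theorem}

We now describe $F$. Let $P$ be the graph with vertices $c_i$ and $x_{i,j}$, where $i\in\mathbb{Z}_{500}=\{1,\dots,500\}$ and $j\in\{1,2,3,4\}$, and with edges
$$c_ix_{i,j}\qquad\text{and}\qquad x_{i,j}x_{i+1,j}\;.$$
So $P$ is a cyclic sequence of stars in which the leaves of consecutive stars are matched. Let $R$ be $P$ without the edge $x_{500,4}x_{1,4}$, and call the ends of this edge the \emph{roots} of $R$. The reflection $i\mapsto 501-i$ is an automorphism of $R$ that swaps the roots. The graph $F$ is obtained from a $4$-cycle by replacing each edge with a copy of $R$ rooted at its ends, the four copies being otherwise disjoint. Since $P$ is bipartite, so is $F$.

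For a prime $q$, the \emph{polarity graph} $\ER_q$ has as vertices the one-dimensional subspaces of $\mathbb{F}_q^3$. Two distinct subspaces are adjacent if they are orthogonal under the standard dot product. This graph is $C_4$-free and has $q^2+q+1$ vertices and $q(q+1)^2/2$ edges. Together with the bound of K\H{o}v\'ari, S\'os and Tur\'an, it shows that $\ex(n,C_4)=(1/2+o(1))n^{3/2}$ (see~\cite{brown,ers}). Theorems~\ref{thm:main} and~\ref{thm:random} follow from two properties of $P$.

\begin{theorem}\label{thm:gadget}
The graphs $P$ and $R$ satisfy the following.
\begin{itemize}
\item[(a)] In every copy of $R$ in $\ER_q$, the two roots are adjacent.
\item[(b)] $\ex(n,P)=O(n^{37/25})$.
\end{itemize}
\end{theorem}

The deduction runs as follows. By (a), a copy of $F$ in $\ER_q$ would give a $4$-cycle, so $F$-free graphs can have order $n^{3/2}$ edges. By (b), a sample of about $n^{37/25}$ edges of an $F$-free graph $H$ already joins the ends of most edges of $H$ by many copies of $R$. The pairs joined in this way form a $C_4$-free graph that depends only on the sample. Hence $H$ lies mostly inside one of a short list of $C_4$-free graphs, and a random host graph meets each of them in few edges.

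Thus the closedness assumption in~\cite{pr} cannot be dropped. Our second result shows that the regularity assumption can, as Perarnau and Reed expected.

\begin{theorem}\label{thm:irregular}
There are absolute constants $c,C>0$ with the following property. Let $\Delta\geq 2$ be an integer, let $G$ be a graph with maximum degree at most $\Delta$, and let $J$ be a graph on at most $\Delta$ vertices. If $\delta(G)\delta(J)\geq C\Delta\log\Delta$, then $G$ has a spanning subgraph $H$ with
$$\delta(H)\geq c\,\frac{\delta(G)\delta(J)}{\Delta}$$
that admits a locally injective homomorphism to $J$.
\end{theorem}

The corresponding theorem in~\cite{pr} assumes that $G$ is $d$-regular, that $J$ is almost regular with $\Theta(d)$ vertices, and that $\delta(J)>d^{\varepsilon}$. An extremal $\F$-free graph on $\Delta$ vertices has a subgraph $J$ with $\delta(J)\geq\ex(\Delta,\F)/\Delta$, and a composition of locally injective homomorphisms is locally injective. So we obtain the following.

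\begin{corollary}\label{cor:closed}
Let $\F$ be closed and let $G$ have minimum degree $\delta$ and maximum degree $\Delta\geq2$. If $\delta\ex(\Delta,\F)/\Delta^2\geq C\log\Delta$, then $G$ has a spanning $\F$-free subgraph with minimum degree at least $c\,\delta\ex(\Delta,\F)/\Delta^2$.
\end{corollary}

This is the bound conjectured in~\cite{fkp} for irregular graphs. For short cycles it was proved there with a loss of a factor $\log\Delta$, and with $\log^4\Delta$ in place of $\log\Delta$ in the hypothesis.

We leave two quantitative questions open. We do not determine the correct exponent in Theorem~\ref{thm:main}(b); the Local Lemma bound noted in~\cite{fkp} shows that it is at least $3/8$. We also do not know if the logarithm in the hypothesis of Theorem~\ref{thm:irregular} is needed.

\medskip
\textbf{Related work.} Our results bear on the following problems.
\begin{itemize}
\item[-] Spiro and Verstra\"ete~\cite{sv} conjectured that $\ex(G,F)=\Omega(\ex(\Delta,F)/\Delta^2)\,e(G)$ for every graph $F$ and every $G$ of maximum degree $\Delta$. They showed that the analogue for hypergraphs fails. Theorem~\ref{thm:main} disproves the conjecture itself.

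\item[-] McKinley and Spiro~\cite{mcs} conjectured a formula for $\ex(G_{n,p},F)$ when $\ex(n,F)=\Theta(n^{\alpha})$ with $\alpha>1$. It includes the lower bound $\Omega(p^{\alpha-1}n^\alpha)$, which holds for $C_4$ and other complete bipartite graphs~\cite{furedi,ms} and for large powers of balanced rooted trees~\cite{spiro}. Theorem~\ref{thm:random} with $p=n^{-1/100}$ disproves this lower bound.

\item[-] Janzer~\cite{janzer} constructed $3$-regular graphs with Tur\'an number $O(n^{4/3+\varepsilon})$. Our proof of Theorem~\ref{thm:gadget}(b) follows his strategy: we look for a cycle in an auxiliary graph, and distinguish between graphs with few and with many $4$-cycles. What we add is a graph of this kind that is also an incidence theorem. The effect of incidence theorems on subgraph counts in projective planes is discussed in~\cite{bfhl}.
\end{itemize}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:random} assuming Theorem~\ref{thm:gadget}}

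In this section all graphs other than $F$, $P$ and $R$ have a common vertex set $V$ of large size $n$. Let $k=|V(F)|$ and
$$B=2^{k+2}\ex(n,P)=O(n^{37/25})\;.$$
The \emph{closure} $\cl(S)$ of a graph $S$ consists of the pairs $xy$ with the following property: for every $Z\subseteq V\setminus\{x,y\}$ with $|Z|\leq k$, the graph $S-Z$ contains a copy of $R$ with roots $x$ and $y$. Such a copy does not use the edge $xy$. So whether $xy\in\cl(S)$ does not depend on whether $xy\in S$.

\begin{lemma}\label{lem:closure}
At most $B$ edges of a graph $S$ lie outside $\cl(S)$. If $S$ is $F$-free, then $\cl(S)$ is $C_4$-free.
\end{lemma}
\begin{proof}
For each edge $f$ of $S$ outside $\cl(S)$, fix a set $Z_f$ that witnesses $f\notin\cl(S)$. Choose $W\subseteq V$ uniformly at random. Let $S_W$ consist of those edges $f$ of $S$ outside $\cl(S)$ that have both ends in $W$ and satisfy $Z_f\cap W=\emptyset$. Suppose that $S_W$ contains a copy of $P$, and let $f$ play the role of $x_{500,4}x_{1,4}$. The other edges form a copy of $R$ rooted at the ends of $f$. This copy lies in $W$ and so avoids $Z_f$, a contradiction. Hence $e(S_W)\leq\ex(n,P)$. Each edge of $S$ outside $\cl(S)$ belongs to $S_W$ with probability at least $2^{-k-2}$, and the first statement follows by taking expectations.

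Now suppose that $\cl(S)$ has a $4$-cycle. For each of its edges in turn, choose a copy of $R$ in $S$ rooted at the ends of that edge, avoiding the other two vertices of the cycle and all non-root vertices of earlier copies. At most $k$ vertices have to be avoided each time, so this is possible. We obtain a copy of $F$ in $S$.
\end{proof}

The next lemma is a container statement in the spirit of Kleitman and Winston~\cite{kw}. Its proof is the leave-one-out argument familiar from geometric sampling~\cite{gw}.

\begin{lemma}\label{lem:containers}
For every integer $s>B$ there is a family $\mathcal{C}_s$ of at most $n^{2s}$ graphs, all $C_4$-free, such that every $F$-free graph $H$ satisfies
$$e(H)\leq s+\frac{e(H\cap Q)}{1-B/s}\qquad\text{for some }Q\in\mathcal{C}_s\;.$$
\end{lemma}
\begin{proof}
Let $\mathcal{C}_s$ consist of the closures of all $F$-free graphs with at most $s$ edges. There are at most $n^{2s}$ of them, and they are $C_4$-free by Lemma~\ref{lem:closure}.

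We may assume that $e(H)>s$. Choose a uniformly random set $S'$ of $s+1$ edges of $H$ and a uniformly random edge $f\in S'$, and let $S=S'-f$. By Lemma~\ref{lem:closure},
$$\Pr(f\notin\cl(S))=\Pr(f\notin\cl(S'))\leq\frac{B}{s+1}\;.$$
Given $S$, the edge $f$ is uniform among the other $e(H)-s$ edges of $H$. So for some $S$ we have $e(H\cap\cl(S))\geq(1-B/s)(e(H)-s)$. As $S\subseteq H$ is $F$-free, $\cl(S)\in\mathcal{C}_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random} and Theorem~\ref{thm:main}(a)]
By Theorem~\ref{thm:gadget}(a), the four roots of a copy of $F$ in $\ER_q$ would span a $4$-cycle. So $\ER_q$ is $F$-free. Take the largest prime $q$ with $q^2+q+1\leq n$ and add isolated vertices. We get an $F$-free graph on $V$ with $(1/2+o(1))n^{3/2}$ edges. Intersecting it with $G_{n,p}$ gives the lower bound in Theorem~\ref{thm:random}.

For the upper bound let $s=B\lceil\log n\rceil$, so that $B/s=o(1)$ and $s\log n=o(pn^{3/2})$. Fix $\xi>0$. Each $Q\in\mathcal{C}_s$ has at most $(1/2+o(1))n^{3/2}$ edges. By Chernoff's inequality (Lemma~\ref{lem:chernoff}),
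$$\Pr\big(e(G_{n,p}\cap Q)>(1/2+\xi)pn^{3/2}\big)\leq \ee^{-\Omega(pn^{3/2})}=o(n^{-2s})\;.$$
A union bound and Lemma~\ref{lem:containers} give $\ex(G_{n,p},F)\leq(1/2+\xi+o(1))pn^{3/2}$ with probability $1-o(1)$. The case $p=1$ is Theorem~\ref{thm:main}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $r=\lceil d^{1/49}\rceil$ and $n=2dr$. Replace each vertex of $K_{d,d}$ by a set of $r$ vertices, and each edge by an independent, uniformly random perfect matching between the corresponding sets. The resulting graph $G$ is bipartite and $d$-regular.

One of these matchings contains $i\leq r$ given pairs with probability at most $(r-i)!/r!\leq(r!)^{-i/r}\leq(\ee/r)^i$. So $G$ contains any $j$ given pairs with probability at most $(\ee/r)^j$. Let
$$s=2B\qquad\text{and}\qquad j=\big\lceil \ee^3n^{3/2}/r+3s\log n\big\rceil\;.$$
Each $Q\in\mathcal{C}_s$ has at most $n^{3/2}$ edges, and therefore
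$$\Pr(e(G\cap Q)\geq j)\leq\left(\frac{\ee\, n^{3/2}}{j}\cdot\frac{\ee}{r}\right)^j\leq \ee^{-j}\leq n^{-3s}\;.$$
Hence we can fix $G$ with $e(G\cap Q)<j$ for all $Q\in\mathcal{C}_s$. Lemma~\ref{lem:containers} gives $\ex(G,F)\leq s+2j$. Since $n=\Theta(d^{50/49})$, every spanning $F$-free subgraph of $G$ has average degree
$$O\big(n^{1/2}/r+n^{12/25}\log n\big)=O(d^{24/49}\log d)\;.\qedhere$$
\end{proof}

\section{Notation and Tools}

We write $N(v)$ for the neighborhood of $v$, $\delta(G)$ for the minimum degree of $G$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The \emph{codegree} of distinct vertices $u$ and $v$ is $d(u,v)=|N(u)\cap N(v)|$. Logarithms are natural. From now on, the constants implicit in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute. The first two lemmas are standard (see~\cite{jlr} and~\cite{mr}, respectively).

\begin{lemma}[Chernoff's inequality]\label{lem:chernoff}
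If $X$ is binomial or hypergeometric with mean $\mu$, and $0\leq\xi\leq1$, then
$$\Pr(X\leq(1-\xi)\mu)\leq \ee^{-\xi^2\mu/2}\qquad\text{and}\qquad\Pr(X\geq(1+\xi)\mu)\leq \ee^{-\xi^2\mu/3}\;.$$
\end{lemma}

\begin{lemma}[Lov\'asz Local Lemma]\label{lem:LLL}
Suppose that each event in a finite collection has probability at most $p$ and is mutually independent of all but at most $D\geq1$ of the others. If $4pD\leq1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}[Janzer {\cite[Lemma 2.5]{janzer}}]\label{lem:janzer}
Let $\ell\geq2$ and let $\Gamma$ be a graph with $N$ vertices and at least one edge. Let $\sim$ be a symmetric relation on $V(\Gamma)$ such that, for all vertices $u$ and $v$, at most an $\alpha$-fraction of the neighbors $w$ of $v$ satisfy $u\sim w$. If
$$\alpha<\big(2^{20}\ell^3(\log N)^4N^{1/\ell}\big)^{-1}\;,$$
then $\Gamma$ has a closed walk $v_1v_2\dots v_{2\ell}v_1$ with $v_i\not\sim v_j$ for all $i\neq j$.
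\end{lemma}

\begin{lemma}[Haxell~\cite{haxell}]\label{lem:haxell}
Let $k\geq1$, let $W$ be a finite set, and for $v\in W$ let $\mathcal{H}_v$ be a finite family of $k$-sets. Suppose that, for every nonempty $W'\subseteq W$, any set meeting all members of $\bigcup_{v\in W'}\mathcal{H}_v$ has more than $(2k-1)(|W'|-1)$ elements. Then one can choose a member of each $\mathcal{H}_v$ so that the chosen sets are pairwise disjoint.
\end{lemma}

\section{Proof of Theorem~\ref{thm:gadget}}

\subsection{Outline of the proof}

Part (a) is the classical fact that a projectivity of a line which fixes three points is the identity. Each matching between consecutive stars acts as a perspectivity. Three leaves return to their starting position after going around $P$, so the fourth one does too.

For part (b) we first pass to an almost regular subgraph in which few pairs have very large codegree. In it we select many paths of length three along which codegrees are small. These paths define an auxiliary graph whose vertices are stars, and Lemma~\ref{lem:janzer} gives a cycle of $500$ disjoint stars.

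\subsection{The missing edge is forced}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}(a)]
Take a copy of $R$ in $\ER_q$ and represent its vertices by nonzero vectors $c_i$ and $x_{i,j}$. No two of them are proportional. The vectors orthogonal to two non-proportional vectors $u$ and $v$ are exactly the multiples of the cross product $u\times v$.

We have $c_i\cdot c_{i+1}\neq0$ for every $i$. Otherwise $c_i$ and $x_{i+1,1}$ would both be orthogonal to $c_{i+1}$ and to $x_{i,1}$, and hence proportional. It follows that the linear map
$$f_i:c_i^\perp\to c_{i+1}^\perp\;,\qquad f_i(v)=v\times c_{i+1}\;,$$
has trivial kernel, so it is an isomorphism of two-dimensional spaces. If $x_{i,j}x_{i+1,j}$ is an edge of $R$, then $x_{i+1,j}$ is orthogonal to $x_{i,j}$ and to $c_{i+1}$, so it is proportional to $f_i(x_{i,j})$.

Thus $x_{1,1}$, $x_{1,2}$ and $x_{1,3}$ are eigenvectors of the automorphism $f=f_{500}\circ\dots\circ f_1$ of $c_1^\perp$. A linear map of a two-dimensional space with three pairwise non-proportional eigenvectors is a scalar. Therefore $x_{1,4}$ is proportional to $f(x_{1,4})$, which in turn is proportional to $f_{500}(x_{500,4})=x_{500,4}\times c_1$. This vector is orthogonal to $x_{500,4}$, so the roots are adjacent.
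\end{proof}

\subsection{Controlling degrees and codegrees}

Let $\gamma=12/25$ and let $K_0$ be a sufficiently large absolute constant. We will show that a graph with $n_0$ vertices and at least $2K_0n_0^{1+\gamma}$ edges contains $P$.

Keep a bipartite subgraph with at least half of the edges. Among its subgraphs choose one, $G_0$, that maximizes $e(G_0)/|V(G_0)|^{1+\gamma}$. Let $K\geq K_0$ be this maximum, let $n=|V(G_0)|$, and set
$$D=Kn^{\gamma}\;,\qquad\Delta=\lceil1000D\rceil\;,\qquad M=6K\Delta^{\gamma}\;,\qquad\tau=K^2D^{6/25}\;.$$
Then $e(G_0)=nD$ and $n=(D/K)^{25/12}$. Note that $K$ need not be bounded, and that $D\geq K_0$ is large.

\begin{lemma}\label{lem:clean}
The graph $G_0$ has a subgraph $G$ with at least $nD/4$ edges such that
\begin{itemize}
\item[$(G1)$] all degrees of $G$ lie between $D/4$ and $\Delta$, and
\item[$(G2)$] for every vertex $c$, the sum of $d(c,y)^2$ over the vertices $y\neq c$ with $d(c,y)>M$ is $O(K^2D^2)$.
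\end{itemize}
\end{lemma}
\begin{proof}
Any $m$ vertices of $G_0$ span at most $Km^{1+\gamma}$ edges. Let $X$ and $Y$ be disjoint sets of size at most $m$, with $X\neq\emptyset$. Splitting $Y$ into at most $2m/|X|$ parts of size at most $|X|$, we get
\begin{equation}\label{eq:unbalanced}
e(X,Y)\leq\frac{2m}{|X|}\,K(2|X|)^{1+\gamma}\leq6K|X|^\gamma m\;.
\end{equation}

Let $X$ be the set of vertices of degree more than $\Delta$, so $|X|\leq n/500$. By~\eqref{eq:unbalanced}, the number of edges meeting $X$ is at most
$$K|X|^{1+\gamma}+6K|X|^\gamma n\leq7\cdot500^{-\gamma}\,nD\leq nD/2\;.$$
Delete $X$, and then repeatedly delete vertices of degree less than $D/4$. The remaining graph $G$ has at least $nD/4$ edges and satisfies $(G1)$.

Fix a vertex $c$ of $G$. List the other vertices on its side of the bipartition as $y_1,y_2,\dots$, in non-increasing order of their codegree with $c$ in $G$. For $i\leq\Delta$, apply~\eqref{eq:unbalanced} to $\{y_1,\dots,y_i\}$ and $N(c)$ with $m=\Delta$. This gives
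$$d(c,y_i)\leq6K\Delta\, i^{\gamma-1}\;.$$
For $i=\Delta$ the right-hand side is $M$, so only indices $i<\Delta$ contribute to the sum in $(G2)$. That sum is at most $36K^2\Delta^2\sum_{i\geq1}i^{2\gamma-2}=O(K^2D^2)$, because $2\gamma-2<-1$.
\end{proof}

From now on we work in $G$. A \emph{$3$-path} is a sequence $(c,x,y,c')$ of distinct vertices, consecutive ones being adjacent. It is \emph{$t$-light} if $d(c,y)\leq t$ and $d(x,c')\leq t$.

\begin{lemma}\label{lem:paths}
There is a set $\Q$ of $3$-paths, closed under reversal, for which one of the following holds.
\begin{itemize}
\item[$(A)$] $|\Q|=\Omega(nD^3)$, and all paths in $\Q$ are $\tau$-light.
\item[$(B)$] $|\Q|=\Omega(nD^2\tau)$, and all paths in $\Q$ are $M$-light and have adjacent ends.
\end{itemize}
\end{lemma}
\begin{proof}
Choosing the middle edge first, we see that the bipartite graph $G$ has at least $(nD/2)(D/4-1)^2\geq nD^3/50$ distinct $3$-paths. If at least half of all $3$-paths are $\tau$-light, then $(A)$ holds.

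Otherwise, by symmetry, at least $nD^3/200$ of them satisfy $d(c,y)>\tau$. So there are at least $nD^3/(200\Delta)=\Omega(nD^2)$ paths $(c,x,y)$ with $d(c,y)>\tau$. Each of them extends in at least $\tau-1$ ways to a $3$-path $(c,x,y,c')$ with $c'$ adjacent to $c$. This gives $\Omega(nD^2\tau)$ distinct $3$-paths with adjacent ends.

In a $3$-path with adjacent ends, $x$ and $c'$ are common neighbors of $c$ and $y$, and vice versa. By $(G2)$, only $O(nK^2D^2)$ such paths fail to be $M$-light. As $\tau=K^2D^{6/25}$ and $D$ is large, the $M$-light ones form a set that satisfies $(B)$.
\end{proof}

\subsection{A cycle of disjoint stars}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}(b)]
Take $\Q$ from Lemma~\ref{lem:paths}. Set $(t,L)=(\tau,n^2)$ in case $(A)$ and $(t,L)=(M,2nD)$ in case $(B)$. In both cases the paths in $\Q$ are $t$-light, and at most $L$ ordered pairs occur as their ends. Moreover, $|\Q|/L\geq12t$. Indeed, in case $(A)$ we have $|\Q|/L=\Omega(D^3/n)=\Omega(K^2D^{11/12})$. In case $(B)$ we have $|\Q|/L=\Omega(D\tau)$, whereas $M=O(KD^{12/25})$.

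A \emph{star} is a sequence $(c;x_1,\dots,x_4)$ in which $x_1,\dots,x_4$ are distinct neighbors of $c$. Let $\Gamma$ be the graph on the set of stars in which $(c;x_1,\dots,x_4)$ and $(c';y_1,\dots,y_4)$ are adjacent if they are vertex-disjoint and $(c,x_j,y_j,c')\in\Q$ for every $j$. This relation is symmetric, since $\Q$ is closed under reversal. The graph $\Gamma$ has at most $n\Delta^4\leq D^7$ vertices.

We first bound its average degree from below. Let $w(c,c')$ be the number of paths in $\Q$ from $c$ to $c'$. By lightness and bipartiteness, each of them shares an inner vertex with at most $2t$ of them, itself included. So there are at least $\max\{w(c,c')-6t,0\}^4$ ordered quadruples of internally disjoint paths in $\Q$ from $c$ to $c'$. These quadruples are exactly the ordered pairs of adjacent stars with centers $c$ and $c'$. By convexity,
$$2e(\Gamma)\geq L\left(\frac{|\Q|}{L}-6t\right)^4=\Omega\left(\frac{|\Q|^4}{L^3}\right)\;.$$
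Dividing by $n\Delta^4$ gives a lower bound on the average degree. Hence $\Gamma$ has a subgraph $\Gamma'$ with
$$\delta(\Gamma')=\Omega(D^8/n^3)\ \text{ in case }(A)\;,\qquad\delta(\Gamma')=\Omega(D\tau^4)\ \text{ in case }(B)\;.$$

Next, fix a star $(c;x_1,\dots,x_4)$ and a vertex $z$ of $G$. We count the neighbors $(c';y_1,\dots,y_4)$ of this star that contain $z$. Once $c'$ is known, each $y_j$ is a common neighbor of $x_j$ and $c'$, so it has at most $\min\{t,\Delta\}$ possible values. Thus at most $t^3\min\{t,\Delta\}$ neighbors have $c'=z$. If $y_j=z$, then $c'\in N(z)$, which leaves at most $\Delta$ choices for $c'$. In case $(B)$ we also have $c'\in N(c)$ and $d(c,z)\leq M$, which leaves at most $M$ choices. The other three leaves can then be chosen in at most $t^3$ ways. In total, $z$ lies in at most $5\Delta\tau^3$ neighbors in case $(A)$, and in at most $5M^4$ neighbors in case $(B)$.

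Write $\sigma\sim\sigma'$ if the stars $\sigma$ and $\sigma'$ share a vertex. A star has five vertices, so $\Gamma'$ satisfies the condition on neighbors in Lemma~\ref{lem:janzer} with
\begin{align*}
\alpha&=O\left(\frac{\tau^3n^3}{D^7}\right)=O\left(\frac{K^6D^{0.72}(D/K)^{6.25}}{D^7}\right)=O(D^{-0.03})&&\text{in case }(A)\;,\\
\alpha&=O\left(\frac{M^4}{D\tau^4}\right)=O\left(\frac{K^4D^{1.92}}{K^8D^{1.96}}\right)=O(D^{-0.04})&&\text{in case }(B)\;.
\end{align*}
Take $\ell=250$ and $N=|V(\Gamma')|\leq D^7$. Then $(\log N)^4N^{1/\ell}=O(D^{0.028}\log^4D)$, so the lemma applies when $K_0$ is large enough. It gives $500$ pairwise disjoint stars in which cyclically consecutive ones are adjacent in $\Gamma$. They form a copy of $P$.
\end{proof}

\section{Proof of Theorem~\ref{thm:irregular}}

\subsection{Outline of the proof}

We color $G$ with the vertices of $J$ and keep edges that are mapped to edges of $J$. Phase I is a random coloring, after which most vertices in each out-neighborhood keep their color. In Phase II all other vertices are recolored at once.

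Phase I uses two ideas from~\cite{pr}: revealing the color classes before their colors, and securing many usable neighbors for every color that a vertex might later receive. Phase II replaces the iterative procedure of~\cite{pr} by one application of Haxell's theorem, used as in the work of Asadpour, Feige and Saberi~\cite{afs} on fair allocation.

Replace $J$ by a disjoint union of copies of itself, so that its order $N$ satisfies $200\Delta\leq N\leq201\Delta$. This is harmless, since the projection onto one copy is locally injective. We call the vertices of $J$ \emph{colors}. Let
$$r=\lfloor\delta(G)/2\rfloor\;,\qquad b=\lfloor\delta(J)/4\rfloor\;,\qquad\mu=rb/N\;.$$
Both $\delta(G)$ and $\delta(J)$ are at most $\Delta$, and hence at least $C\log\Delta$. For large $C$ we therefore have $r\geq\mu=\Theta(\delta(G)\delta(J)/\Delta)=\Omega(C\log\Delta)$.

Using Euler tours, orient $G$ and $J$ so that the out-degree of each vertex is at least half of its degree, rounded down. For each $v\in V(G)$ fix a set $N^+(v)$ of exactly $r$ out-neighbors, and discard all other arcs of $G$. For each color $a$ fix disjoint sets $A_1(a)$ and $A_2(a)$, each consisting of $b$ out-neighbors of $a$ in $J$.

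\subsection{Phase I: A random coloring}

Choose $\chi:V(G)\to V(J)$ uniformly at random. An arc $vu$ \emph{clashes} if there is another arc $wu$ with $\chi(w)=\chi(v)$. A vertex $v$ is \emph{settled} if at most $r/4$ of the arcs leaving it clash. Let $U(v)$ be the set of settled vertices in $N^+(v)$ whose color appears only once in $N^+(v)\cup\{v\}$. Let $U'(v)$ be the set of $u\in U(v)$ for which $vu$ does not clash.

\begin{lemma}\label{lem:U}
For every $v$ we have $\Pr(|U(v)|<3r/4)\leq(\ee/5)^{r/8}$.
\end{lemma}
\begin{proof}
Reveal the colors outside $N^+(v)$. Call a color $a$ \emph{dangerous} for $u\in N^+(v)$ if more than $r/4$ vertices of $N^+(u)$ have an in-neighbor outside $N^+(v)$ with color $a$. At most $r\Delta$ arcs enter $N^+(u)$, so at most $4\Delta$ colors are dangerous for $u$.

Now reveal the colors in $N^+(v)$ one at a time. Call $u$ \emph{unlucky} if its color is dangerous for it, equals $\chi(v)$, or equals the color of an earlier vertex of $N^+(v)$. Given the past, this has probability at most $(4\Delta+r)/N\leq1/40$. So with $m=\lceil r/8\rceil$, the probability of having at least $m$ unlucky vertices is at most $\binom{r}{m}40^{-m}\leq(\ee/5)^{r/8}$.

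If the color of $u$ is not dangerous for it and appears only once in $N^+(v)\cup\{v\}$, then $u$ is settled and belongs to $U(v)$. So each vertex of $N^+(v)\setminus U(v)$ is either unlucky, or is the first vertex of $N^+(v)$ with the color of some unlucky vertex. Hence $|N^+(v)\setminus U(v)|$ is at most twice the number of unlucky vertices.
\end{proof}

\begin{lemma}\label{lem:phaseI}
With positive probability, every vertex $v$ satisfies the following.
\begin{itemize}
\item[$(P1)$] If $v$ is settled, then at least $\mu/4$ vertices of $U'(v)$ have their color in $A_1(\chi(v))$.
\item[$(P2)$] For every color $a$, at least $\mu/4$ vertices of $U(v)$ have their color in $A_2(a)$.
\end{itemize}
\end{lemma}
\begin{proof}
Condition on the partition of $V(G)$ into color classes. It determines the settled vertices and the sets $U(v)$ and $U'(v)$, while the classes receive distinct colors uniformly at random. Suppose that $|U(v)|\geq3r/4$.

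The colors of $U(v)$ form a uniformly random set of $|U(v)|$ colors. So each count in $(P2)$ is hypergeometric with mean at least $\mu/2$. If $v$ is settled, then $|U'(v)|\geq r/2$. Given also $\chi(v)$, the colors of $U'(v)$ form a uniformly random set of $|U'(v)|$ colors other than $\chi(v)$. So the count in $(P1)$ is hypergeometric with mean at least $\mu/2$ as well.

By Lemmas~\ref{lem:chernoff} and~\ref{lem:U}, the probability that $v$ violates $(P1)$ or $(P2)$ is at most
$$(\ee/5)^{r/8}+(N+1)\,\ee^{-\mu/16}\leq\Delta^{-10}\;,$$
provided that $C$ is large. This event depends only on the colors within distance three of $v$. It is therefore mutually independent of all but at most $\Delta^7$ of the others, and Lemma~\ref{lem:LLL} applies.
\end{proof}

\subsection{Phase II: Recoloring the unsettled vertices}

Fix a coloring $\chi$ given by Lemma~\ref{lem:phaseI}. Let $W$ be the set of unsettled vertices and let $k=\lfloor\mu/8\rfloor\geq1$.

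\begin{lemma}\label{lem:phaseII}
One can choose, for each $v\in W$, a color $\psi(v)$ and a set $Y(v)\subseteq U(v)$ of size $k$ such that
\begin{itemize}
\item[$(Q1)$] $\chi(u)\in A_2(\psi(v))$ for every $u\in Y(v)$, and
\item[$(Q2)$] if $v\neq v'$ and $\psi(v)=\psi(v')$, then $Y(v)\cap Y(v')=\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
For $v\in W$ and a color $a$, let
$$X(v,a)=\{(u,a):\ u\in U(v),\ \chi(u)\in A_2(a)\}\;.$$
By $(P2)$ we have $|X(v,a)|\geq2k$. Let $\mathcal{H}_v$ consist of all $k$-sets that are contained in $X(v,a)$ for some $a$.

Suppose that $W'\subseteq W$ is nonempty and that $T$ meets every member of $\bigcup_{v\in W'}\mathcal{H}_v$. Then $|T\cap X(v,a)|>k$ for all $v\in W'$ and all colors $a$. A given pair $(u,a)$ lies in at most $\Delta$ of these sets, one for each in-neighbor of $u$. Hence $|T|\geq|W'|Nk/\Delta\geq200k|W'|$. By Lemma~\ref{lem:haxell} there are pairwise disjoint members of the families $\mathcal{H}_v$. Write the member chosen for $v$ as $Y(v)\times\{\psi(v)\}$.
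\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
For a settled vertex $v$, let $\psi(v)=\chi(v)$ and $Y(v)=\{u\in U'(v):\chi(u)\in A_1(\chi(v))\}$. Let $H$ consist of the arcs $vu$ with $v\in V(G)$ and $u\in Y(v)$. By $(P1)$ and Lemma~\ref{lem:phaseII},
$$\delta(H)\geq k=\Omega(\delta(G)\delta(J)/\Delta)\;.$$
The head of every arc of $H$ is settled, so $\psi$ agrees with $\chi$ on it. Hence $\psi$ maps arcs of $H$ to arcs of $J$. It remains to check that any two neighbors of a vertex $u$ in $H$ receive different colors under $\psi$.
\begin{itemize}
\item[-] Two out-neighbors of $u$ lie in $U(u)$, so their colors differ.
\item[-] An in-neighbor and an out-neighbor have different colors, since each edge of $J$ is oriented in only one direction.
\item[-] Two settled in-neighbors have different colors, since their arcs to $u$ do not clash.
\item[-] Two unsettled in-neighbors have different colors by $(Q2)$.
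\item[-] If a settled and an unsettled in-neighbor had the same color $a$, then $\chi(u)$ would lie in $A_1(a)\cap A_2(a)=\emptyset$.
\end{itemize}
So $\psi$ is a locally injective homomorphism from $H$ to $J$.
\end{proof}

\end{document}
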